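\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Can}{\mathbf{C}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Cascades on the Cantor Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Can$ be the middle-third Cantor set and $s=\log_3 2$. The Dichotomy
Theorem of Dutkay and Jorgensen states that the cascade algorithm of a filter
$m$, started at $\chi_{\Can}$, converges in $L^2(\R,(dx)^s)$ exactly when
\[
m(z)=\frac{1+z^2}{\sqrt2}
\]
almost everywhere for a limit measure attached to $m$. From one formula for the
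distance between two iterates, we derive the necessity of this condition for
measurable filters and the whole theorem for continuous filters. The proof uses
no Zak transform, loop group or Perron--Frobenius theory.

For discontinuous filters the sufficiency is false as printed. We give a
counterexample, and we prove sufficiency under a uniformity condition which is
also necessary.
\end{abstract}

\tableofcontents

\section{Introduction}

We take up three questions about the cascade algorithm in the fractal Hilbert
space of Dutkay and Jorgensen \cite{DuJo06}: (1) what its convergence forces on
a measurable filter; (2) which continuous filters make it converge; and (3)
when the condition found in (1) is sufficient.

In $L^2(\R)$, cascades converge for many filters, and the spectrum of a transfer
operator decides which ones \cite{Str96,BrJo99}. The main result of
\cite{DuJo06}, Theorem 6.2 there, says that the Hausdorff measure
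$\mathcal H^s$, $s=\log_32$, leaves essentially one filter. (We use the
numbering of the arXiv version.) We begin by stating it.

Let $\mu$ be Haar measure on the circle $\T$, and write $\nu(\xi)$ for
$\int\xi\,d\nu$. Put
\[
\tau(z)=z^3,\qquad (P\xi)(z)=\frac13\sum_{w^3=z}\xi(w),\qquad
c(z)=\frac{1+z^2}{\sqrt2}.
\]

\begin{definition}
A \emph{filter} is a Borel function $m$ on $\T$ with $P|m|^2=1$ at every point.
For example, $c$ is a filter. We set
\[
m^{(n)}(z)=m(z)m(z^3)\cdots m(z^{3^{n-1}}),\qquad d\nu_n=|m^{(n)}|^2\,d\mu,
\qquad R\xi=P(|m|^2\xi).
\]
If $\nu_n\to\nu$ weakly, we call $\nu$ the \emph{limit measure} of $m$. The
\emph{cascade} of $m=\sum_k a_kz^k$ is the sequence $M^n\chi_{\Can}$ in
$L^2(\R,\mathcal H^s)$, where
\[
(Mf)(x)=\sqrt2\sum_k a_kf(3x-k).
\]
\end{definition}

Since $\nu$ may be singular, filters have to be functions rather than classes.
A class with $P|m|^2=1$ a.e.\ contains a filter: replace $m$ by $c$ on the
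fibers of $\tau$ where the identity fails.

The hypothesis of \cite{DuJo06} involves a Borel map $A:\T\to U_3(\mathbb C)$
whose first row satisfies, for all $z$,
\begin{equation}\label{eq:A}
m(z)=A_{0,0}(z^3)\,c(z)+A_{0,1}(z^3)\,z+A_{0,2}(z^3)\,\frac{1-z^2}{\sqrt2}.
\end{equation}
Every filter has such a map, by the Gram--Schmidt process. Multiplying
\eqref{eq:A} by $\bar c$ and applying $P$ gives $A_{0,0}=P(\bar c\,m)$. With
$A^{(k)}(z)=A(z)A(z^3)\cdots A(z^{3^{k-1}})$, the hypothesis is that $m$ has a
limit measure $\nu$ and that, for each $k\ge1$,
\begin{equation}
\lim_{n\to\infty}\nu_n\big(A^{(k)}_{0,0}\big)=\nu\big(A^{(k)}_{0,0}\big).
\tag{H$_k$}
\end{equation}
(See Remark \ref{rem:index} on the indexing.) The theorem then makes three
assertions.

\smallskip
\noindent(N) If the cascade converges, then $m=c$ $\nu$-a.e.

\noindent(S) If $m=c$ $\nu$-a.e., then the cascade converges.

\noindent(C) If $A$ is continuous, then (H$_k$) is automatic, and the conditions
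in (N) and (S) force $(Mf)(x)=f(3x)+f(3x-2)$, so that
$M\chi_{\Can}=\chi_{\Can}$.
\smallskip

Some comments on what is proved here. Theorem \ref{thm:main} gives (N) from
(H$_1$) alone. For continuous $m$ it gives both (S) and (C), and it classifies
the convergent cascades without assuming that a limit measure exists. We do not
prove (S) in the printed generality, because it is false there (Proposition
\ref{prop:example}). The argument in \cite{DuJo06} lets $n\to\infty$ in
$\|M^{n+k}\chi_{\Can}-M^n\chi_{\Can}\|$ with $k$ fixed, and this does not give a
Cauchy sequence. Theorem \ref{thm:main}(iii) supplies the exact missing
condition. Proposition \ref{prop:uniform} shows that it is also enough to
require (H$_k$) uniformly in $k$.

The original proof rests on a generalized Zak transform, on the action of the
loop group on filter banks, and on a theorem about the support of
Perron--Frobenius measures \cite[Sections 4--6]{DuJo06}. We replace these by a
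direct comparison of the products $m^{(k)}$ and $c^{(k)}$. The proof occupies
Sections \ref{sec:haus} and \ref{sec:dich}. Section \ref{sec:disc} is needed only
to settle the status of (S).

We know of no other proof of the theorem. Later work on this Hilbert space
treats its wavelet basis \cite{BLPRR} and the reducibility of its wavelet
representation \cite{DuSi}; neither is used here. Several of our ingredients are
old. Lemma \ref{lem:distance} is a form of the relation between cascades and
transfer operators in \cite{Str96}, \cite[Lemma 2.1]{BrJo99} and
\cite[Lemma 4.1]{DuJo06}. Passing to a dense set of iterated roots is a standard
step for transfer operators; see \cite{CoRa90} and
\cite[Proposition 7.1]{DuJo06}. The counterexample multiplies a filter by a
coboundary, as in the classification \cite{BFMP}. It uses the lacunary series
that shows a Riesz product to be singular \cite[Chapter V]{Zyg},
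\cite[Corollary 4.9]{DuJo06}, and it exploits the transience found in
\cite{DuSi}.

\section{The Hausdorff Measure and the Cascade Operator}\label{sec:haus}

The measure $\mathcal H^s$ is translation invariant, and it satisfies
$\mathcal H^s(3E)=2\mathcal H^s(E)$ and $\mathcal H^s(\Can)=1$
\cite[Theorem 1.14]{Fal}. Hence
\[
(Tf)(x)=f(x-1),\qquad (Uf)(x)=2^{-1/2}f(x/3)
\]
are unitary operators on $L^2(\R,\mathcal H^s)$ with $UTU^{-1}=T^3$. Write
$\varphi=\chi_{\Can}$, and $\pi(\xi)=\xi(T)$ for bounded Borel functions $\xi$ on
$\T$. Then
\begin{equation}\label{eq:rep}
\pi(\xi)U^{-1}=U^{-1}\pi(\xi\circ\tau),\qquad
\|\pi(\xi)\varphi\|^2=\mu(|\xi|^2),\qquad U\varphi=\pi(c)\varphi .
\end{equation}
The first identity is the commutation relation. The second holds because the
translates $T^k\varphi$ are orthonormal, so that the spectral measure of $T$ at
$\varphi$ is $\mu$. The third is $3\Can=\Can\cup(\Can+2)$. In this notation
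$M=U^{-1}\pi(m)$, and \eqref{eq:rep} gives
\begin{equation}\label{eq:iterate}
M^n=U^{-n}\pi(m^{(n)}),\qquad \varphi=U^{-n}\pi(c^{(n)})\varphi .
\end{equation}

On the circle we use the two rules
\begin{equation}\label{eq:P}
P\big(\xi\cdot(\eta\circ\tau)\big)=\eta\,P\xi,\qquad \mu(P\xi)=\mu(\xi).
\end{equation}
They give $R^k\xi=P^k(|m^{(k)}|^2\xi)$, and so $\nu_n(\xi)=\mu(R^n\xi)$. Since
$R(\xi\circ\tau)=\xi$, we have $P^k|m^{(k)}|^2=1$, each $\nu_n$ is a probability
measure, and
\begin{equation}\label{eq:shift}
\nu_{n+1}(\xi)=\nu_n(R\xi),\qquad \nu_{n+1}(\xi\circ\tau)=\nu_n(\xi).
\end{equation}
Thus a limit measure $\nu$ is always $\tau$-invariant. If $m$ is continuous,
then $\nu$ also equals the measure $\nu R:\xi\mapsto\nu(R\xi)$. (Both facts hold
as well for a weak limit of the Ces\`aro means of the $\nu_n$, and the proof of
Theorem \ref{thm:main} uses nothing else about $\nu$.)

\begin{definition}
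For $k\ge1$, the \emph{$k$-th defect} of $m$ is the function
\[
D_k(z)=P^k\big(|m^{(k)}-c^{(k)}|^2\big)(z)
=\frac1{3^k}\sum_{w^{3^k}=z}\big|m^{(k)}(w)-c^{(k)}(w)\big|^2 .
\]
\end{definition}

Expanding the square gives $D_1=2-2\re A_{0,0}$. So (H$_1$) implies
$\nu_n(D_1)\to\nu(D_1)$.

\begin{lemma}\label{lem:distance}
For every filter and all $n\ge0$, $k\ge1$,
\[
\|M^{n+k}\varphi-M^n\varphi\|^2=\nu_n(D_k).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:iterate} and \eqref{eq:rep},
\begin{align*}
M^n(M^k\varphi-\varphi)
&=U^{-n}\pi(m^{(n)})\,U^{-k}\pi(m^{(k)}-c^{(k)})\varphi\\
&=U^{-n-k}\pi\big((m^{(n)}\circ\tau^k)(m^{(k)}-c^{(k)})\big)\varphi .
\end{align*}
The squared norm is
$\mu\big(|m^{(n)}\circ\tau^k|^2\,|m^{(k)}-c^{(k)}|^2\big)$. By \eqref{eq:P}, this
equals $\mu(|m^{(n)}|^2D_k)$.
\end{proof}

\section{The Dichotomy Theorem}\label{sec:dich}

It remains to see what the vanishing of the defects says about $m$.

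\begin{lemma}\label{lem:ae}
Let $m$ be a filter with limit measure $\nu$.

\noindent\textup{(i)} If $\nu(D_1)=0$, then $m=c$ $\nu$-a.e.

\noindent\textup{(ii)} If $m=c$ $\nu$-a.e.\ and $\nu R=\nu$, then $\nu(D_k)=0$
for every $k$.
\end{lemma}

\begin{proof}
(i) We have $|m-c|^2\le3D_1\circ\tau$, and $\nu$ is $\tau$-invariant.

(ii) The set $B=\{m^{(k)}\ne c^{(k)}\}$ is $\nu$-null, by $\tau$-invariance. Hence
$R^k\chi_B(z)=0$ for $\nu$-a.e.\ $z$. For such $z$, each of the numbers
$m^{(k)}(w)$, $w^{3^k}=z$, equals either $c^{(k)}(w)$ or $0$. But
$\sum_w|m^{(k)}(w)|^2=3^k=\sum_w|c^{(k)}(w)|^2$. So $m^{(k)}(w)=c^{(k)}(w)$ for
all these $w$, and $D_k(z)=0$.
\end{proof}

\begin{lemma}\label{lem:dense}
If $D_k+D_{k+1}$ has a zero for each $k\ge1$, then $m=c$ on a dense subset of
$\T$.
\end{lemma}

\begin{proof}
Let $D_k(z)=D_{k+1}(z)=0$. Choose a cube root $u\ne\pm i$ of $z$, and let
$w^{3^k}=u$. Then $m^{(k)}(w^3)=c^{(k)}(w^3)$ and $m^{(k+1)}(w)=c^{(k+1)}(w)$.
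Therefore
\[
m(w)\,c^{(k)}(w^3)=c(w)\,c^{(k)}(w^3).
\]
The zeros of $c$ are $\pm i$, and $\tau$ interchanges them. As $u\neq\pm i$, none
of $w^3,\dots,w^{3^k}$ is a zero of $c$, and we may cancel $c^{(k)}(w^3)$. Thus
$m=c$ at $3^k$ equally spaced points, for every $k$.
\end{proof}

\begin{theorem}[The Dichotomy Theorem]\label{thm:main}
Let $m$ be a filter.

\noindent\textup{(i)} Suppose $m$ has a limit measure $\nu$ and \textup{(H$_1$)}
holds. If the cascade converges, then $m=c$ $\nu$-a.e.

\noindent\textup{(ii)} Suppose $m$ is continuous. The cascade converges if and
only if $m=c$ everywhere. In that case $(Mf)(x)=f(3x)+f(3x-2)$ and
$M\varphi=\varphi$. If $m$ has a limit measure $\nu$, these conditions are also
equivalent to $m=c$ $\nu$-a.e.

\noindent\textup{(iii)} Suppose $m$ has a limit measure $\nu=\nu R$ and
\textup{(H$_1$)} holds. The cascade converges if and only if $m=c$ $\nu$-a.e.\ and
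\begin{equation}\label{eq:uniform}
\lim_{n\to\infty}\nu_n(D_k)=\nu(D_k)\quad\text{uniformly in }k .
\end{equation}
\end{theorem}

\begin{proof}
(i) Lemma \ref{lem:distance} gives $\nu_n(D_1)\to0$, so $\nu(D_1)=0$ by (H$_1$).
Apply Lemma \ref{lem:ae}(i).

(ii) If the cascade converges, then $\nu_n(D_k+D_{k+1})\to0$ by Lemma
\ref{lem:distance}. If instead $m=c$ $\nu$-a.e., then $\nu(D_k+D_{k+1})=0$ by
Lemma \ref{lem:ae}(ii). In either case the continuous function $D_k+D_{k+1}\ge0$
has minimum $0$. By Lemma \ref{lem:dense} and continuity, $m=c$ everywhere.
Conversely, if $m=c$, then $M$ is the stated operator, and it fixes $\varphi$ by
\eqref{eq:rep}.

(iii) By (i), both sides of the equivalence entail $m=c$ $\nu$-a.e. Then
$\nu(D_k)=0$ by Lemma \ref{lem:ae}(ii). So, by Lemma \ref{lem:distance},
condition \eqref{eq:uniform} says precisely that the cascade is a Cauchy
sequence.
\end{proof}

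Part (i) is (N). If $A$ is continuous, then so is $m$ by \eqref{eq:A}, and
(H$_k$) is an instance of the weak convergence $\nu_n\to\nu$. Hence part (ii)
contains (C), together with (S) in that case.

\begin{remark}
The invariance $\nu R=\nu$ in (iii) is also part of the setting of \cite{DuJo06},
and it excludes no convergent cascade. To see this, let $R_c$ be the transfer
operator of $c$. The Cauchy--Schwarz inequality gives
$|R\xi-R_c\xi|\le2\|\xi\|_\infty\sqrt{D_1}$. If the cascade converges and (H$_1$)
holds, then $\nu_n(D_1)\to0=\nu(D_1)$. So, for continuous $\xi$,
\[
\nu(\xi)=\lim_n\nu_n(R\xi)=\lim_n\nu_n(R_c\xi)=\nu(R_c\xi)=\nu(R\xi).
\]
\end{remark}

\section{Discontinuous Filters}\label{sec:disc}

We now compare \eqref{eq:uniform} with the printed hypotheses (H$_k$). The proof
in \cite{DuJo06} in effect identifies $D_k$ with $2-2\re A^{(k)}_{0,0}$. This is
correct for $k=1$, but not in general. For $m=z^3c$ and
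$A=\operatorname{diag}(z,1,1)$, one finds $D_2=2-\re z^2$ and
$A^{(2)}_{0,0}=z^4$. So the matrices need a separate argument.

Let $e=(1,0,0)^{\mathsf T}$ and $A^{(0)}=I$. Since $A$ is unitary,
\begin{equation}\label{eq:matrix}
|A^{(k)}e-e|^2=2-2\re A^{(k)}_{0,0},\qquad
|A^{(k+1)}e-A^{(k)}e|^2=D_1\circ\tau^k .
\end{equation}
Hence $|A^{(k)}_{0,0}-1|\le\sum_{j<k}(D_1\circ\tau^j)^{1/2}$. By
\eqref{eq:shift} and the $\tau$-invariance of $\nu$, it follows that for each $k$
\begin{equation}\label{eq:both}
\begin{aligned}
\nu_n(D_1)\to0\quad&\Longrightarrow\quad\nu_n\big(A^{(k)}_{0,0}\big)\to1,\\
\nu(D_1)=0\quad&\Longrightarrow\quad\nu\big(A^{(k)}_{0,0}\big)=1 .
\end{aligned}
\end{equation}

\begin{remark}\label{rem:index}
The product $A^{(k)}$ has $k$ factors in the proof in \cite{DuJo06}, but $k+1$
factors in the statement. Assertion (N) holds under either reading, since
(H$_2$) and (H$_3$) can replace (H$_1$). Indeed, if the cascade converges, they
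combine with \eqref{eq:both} to give $A^{(2)}e=A^{(3)}e=e$ $\nu$-a.e. Then
$\nu(D_1)=\nu(D_1\circ\tau^2)=0$ by \eqref{eq:matrix}.
\end{remark}

\begin{proposition}\label{prop:uniform}
Suppose $m$ has a limit measure $\nu=\nu R$ and \textup{(H$_k$)} holds uniformly
in $k$. Then the following are equivalent: \textup{(i)} the cascade converges;
\textup{(ii)} $m=c$ $\nu$-a.e.; \textup{(iii)} $m=c$ $\mu$-a.e.
\end{proposition}

\begin{proof}
Under (iii) the cascade is constant, and (i) implies (ii) by Theorem
\ref{thm:main}. Assume (ii). Lemma \ref{lem:ae}(ii) and \eqref{eq:both} give
$\nu(A^{(k)}_{0,0})=1$ for all $k$. By uniformity and \eqref{eq:matrix},
\[
\varepsilon_n:=\sup_k\|A^{(k)}e-e\|_{L^2(\nu_n)}\longrightarrow0 .
\]
Now take $k=n$ in the second identity of \eqref{eq:matrix}, and use
\eqref{eq:shift}:
\[
\mu(|m-c|^2)=\mu(D_1)=\nu_n(D_1\circ\tau^n)\le4\varepsilon_n^2\longrightarrow0.
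\qedhere
\]
\end{proof}

Without uniformity, the values of a filter on a supporting set of $\nu$ do not
decide convergence.

\begin{proposition}\label{prop:example}
There are two filters of modulus $|c|$, with the same limit measure
$\rho=\rho R$, such that:

\noindent\textup{(i)} both equal $c$ $\rho$-a.e.;

\noindent\textup{(ii)} both satisfy \textup{(H$_k$)} for every $k$ and every
choice of $A$;

\noindent\textup{(iii)} the cascade of the first diverges, and the cascade of the
second converges to a limit different from $\varphi$.

\noindent In particular, \textup{(S)} is false.
\end{proposition}

\begin{proof}
Put $X_j(z)=\re z^{2\cdot3^j}$. A filter of modulus $|c|$ has $R=R_c$, and its
measures $\nu_n$ are the Riesz products
\[
d\rho_n=\prod_{j<n}(1+X_j)\,d\mu .
\]
Expansions in base $3$ with digits $\epsilon_j\in\{0,\pm1\}$ are unique. Hence
$\rho_n(z^l)=2^{-\sum|\epsilon_j|}$ if $l=2\sum_{j<n}\epsilon_j3^j$, and
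$\rho_n(z^l)=0$ for all other $l$. These numbers are eventually constant in $n$.
So there is a limit measure $\rho=\rho_\infty$, and $\rho R_c=\rho$ because $c$
is continuous. The same formula shows that, for $0\le n\le\infty$, the $X_j$ are
pairwise uncorrelated under $\rho_n$, with mean $\frac12$ for $j<n$ and mean $0$
for $j\ge n$. Set
\[
S_k=\sum_{j<k}\frac{X_j}{j+1},\qquad t_k=\frac12\sum_{j<k}\frac1{j+1}.
\]
Under $\rho_n$, the sum $S_k$ has mean $t_{\min(k,n)}$ and variance less than $2$.

The $X_j$ are orthogonal in $L^2(\mu)$, so $S_k$ converges there. Fix a
subsequence that converges $\mu$-a.e. Let $G$ be the Borel set where this
subsequence has a finite limit, and call the limit $\theta$. By Chebyshev's
inequality, $S_k\to\infty$ in $\rho$-measure, and so $\rho(G)=0$. For finite $n$
the measure $\rho_n$ has a bounded density, so letting $k\to\infty$ gives
\begin{equation}\label{eq:theta}
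\rho_n\big(|\theta-t_n|^2\big)\le2 .
\end{equation}

Let $h:\T\to\T$ be a Borel function equal to $1$ off $G$, and put
\[
m=c\,\bar h\,(h\circ\tau).
\]
This is a filter of modulus $|c|$. It equals $c$ off the $\rho$-null set
$G\cup\tau^{-1}G$, which gives (i). The product telescopes to
$m^{(n)}=c^{(n)}\,\bar h\,(h\circ\tau^n)$, so
$M^n\varphi=\pi(h)U^{-n}\pi(\bar h\,c^{(n)})\varphi$. Comparing this with
$\varphi=U^{-n}\pi(c^{(n)})\varphi$, we get, for every $\lambda\in\T$,
\begin{equation}\label{eq:phase}
\|M^n\varphi-\bar\lambda\,\pi(h)\varphi\|^2=\rho_n\big(|h-\lambda|^2\big).
\end{equation}

For the first filter, take $h=\exp(i\sqrt{|\theta|})$ on $G$, and put
$\lambda_n=\exp(i\sqrt{t_n})$. On $G$ we have
$|h-\lambda_n|\le|\theta-t_n|/\sqrt{t_n}$. So \eqref{eq:theta} and
\eqref{eq:phase} give
\[
\|M^n\varphi-\bar\lambda_n\,\pi(h)\varphi\|^2\le2/t_n\longrightarrow0 .
\]
The numbers $\sqrt{t_n}$ tend to infinity in steps that tend to zero. Hence
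$\lambda_{n+1}-\lambda_n\to0$, while $\lambda_n$ clusters at every point of $\T$.
As $\pi(h)\varphi$ is a unit vector, the cascade diverges, although
$\|M^{n+1}\varphi-M^n\varphi\|\to0$.

For the second filter, take $h=\exp\big(i/(1+|\theta|)\big)$ on $G$. By
\eqref{eq:theta} and Chebyshev's inequality, $\rho_n(|h-1|^2)\to0$. So
$M^n\varphi\to\pi(h)\varphi$ by \eqref{eq:phase}. The limit differs from
$\varphi$, because $h\ne1$ on $G$ and $\mu(G)=1$. This proves (iii).

For both filters, $\rho_n(D_1)\to0$ by Lemma \ref{lem:distance}, and
$\rho(D_1)=0$ by Lemma \ref{lem:ae}(ii). By \eqref{eq:both}, both sides of
(H$_k$) equal $1$. This proves (ii).
\end{proof}

\begin{remark}
The failure of (S) does not come from an unlucky choice of representative. The
first filter has $\rho_n(D_1)\to0$, and this depends only on its class in
$L^\infty(\mu)$. So every filter in that class which satisfies (H$_1$) equals $c$
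$\rho$-a.e., and has the same divergent cascade. The second filter differs from
$c$ on a set of positive Haar measure. Thus Theorem \ref{thm:main}(iii) covers
convergent cascades that Proposition \ref{prop:uniform} does not.
\end{remark}

\end{document}
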